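\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cls}[1]{\textup{\textsc{#1}}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\word}{\mathsf{word}}
\newcommand{\tm}{\mathsf{time}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\rf}{\mathsf{ref}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\sym}{\mathsf{sym}}
\newcommand{\Rd}[2]{\mathtt{R}[#1{:}\,#2]}
\newcommand{\Wr}[2]{\mathtt{W}[#1{:}\,#2]}
\newcommand{\Bal}{\mathsf{Bal}}
\newcommand{\Rise}{\mathsf{Rise}}
\newcommand{\Fall}{\mathsf{Fall}}

\title{On the Robustness Problem\\ of Transaction Templates with Foreign Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Robustness of Transaction Templates with Foreign Keys}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Read Committed and Snapshot Isolation let a database run transactions faster than serialisable isolation does, at the price of possible anomalies. A workload is robust if no anomaly can occur. Transaction templates with functional constraints model workloads that follow foreign keys. Their robustness against Read Committed was known to be undecidable in general, and in \cls{ExpSpace} when the foreign keys are acyclic.

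We classify this problem for every graph of foreign keys. It is decidable exactly when at most one infinite path starts at each relation. For such a graph, it is solvable in polynomial time if no edge leaves a cycle, and is \cls{ExpTime}-complete otherwise. The upper bounds rest on a normal form that turns each violation into a run of a pushdown system. When the graph is part of the input, robustness is \cls{2ExpTime}-complete on the decidable graphs and \cls{ExpSpace}-complete on the acyclic ones. All results hold for both isolation levels.

\keywords{Transactions \and Isolation Levels \and Robustness \and Foreign Keys \and Pushdown Systems.}
\end{abstract}

\section{Introduction}

Database systems offer isolation levels that are weaker than serialisability. Under multiversion Read Committed (RC), the default in many systems, each read returns the most recently committed version. Under Snapshot Isolation (SI), a transaction reads the versions that were committed when it began. Both levels raise throughput, and both admit executions that no serial order explains. A workload is \emph{robust} if it has no such execution~\cite{F05,BG16}. It can then run at the weak level with the guarantees of the strong one.

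An application consists of a few programs, which are called any number of times with arbitrary parameters. Vandevoort, Ketsman, Koch and Neven~\cite{VKKN21} model these programs by \emph{transaction templates} and decide their robustness against RC in polynomial time. Plain templates, however, forget how the tuples of a transaction are related, for instance that it updates an order and the customer who placed that order. This causes false alarms already on variants of the SmallBank and TPC-C benchmarks. The same authors therefore added \emph{functional constraints}~\cite{VKKN23}. Each foreign key becomes a function between relations, and a template may require $X=f(Y)$ or $X\neq Y$. The relations and functions form the \emph{schema graph}.

With these constraints, robustness against RC is undecidable~\cite{VKKN23}. It is in \cls{ExpSpace} for acyclic schema graphs, and in \cls{PSpace} if the number of paths between any two relations is also bounded. Two questions remained. The first is whether these bounds are optimal, since no matching lower bounds were known. The second is which cyclic schemas admit an exact test. Cycles are common: a table of employees with a manager column has one. The only decidable cyclic case known requires the functions to be bijections and restricts the templates.

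We answer both questions. Call a graph \emph{single-ended} if at most one infinite path starts at each vertex. We prove that these are exactly the schema graphs with decidable robustness. For example, robustness is solvable in polynomial time when employees refer to their managers. It becomes \cls{ExpTime}-complete when they also refer to their departments, and undecidable when departments in turn refer to their heads.

Our starting point is the known form of a minimal violation: one transaction is interrupted, and a chain of others runs serially in the gap. Consecutive transactions share a tuple, so the violation is a closed walk through an unknown database. In a single-ended schema, the tuples reachable from a given tuple form a stack, and each transaction either rewrites the top of this stack or replaces the stack. The difficulty is that the walk must return to the very tuple at which it began. This can force cycles of any length into the database. We show that the condition can be checked at the point where the stack is lowest.

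The paper contributes the following.
\begin{itemize}
\item We prove undecidability for \emph{every} schema graph that is not single-ended.
\item We give a normal form for violations over single-ended graphs, and derive from it a decision procedure for unrestricted templates.
\item We show that the problem for each fixed single-ended graph is either in \cls{PTime} or \cls{ExpTime}-complete, according to whether an edge leaves a cycle.
\item We show that the problem is \cls{2ExpTime}-complete when a single-ended graph is part of the input, and that the above \cls{ExpSpace} and \cls{PSpace} bounds of~\cite{VKKN23} are tight.
\end{itemize}

\noindent\textbf{Related work.}
The model is that of~\cite{VKKN23}, which is the closest earlier work. Its undecidability proof is a reduction from Post's Correspondence Problem. The form of minimal violations is due to Fekete~\cite{F05} for SI, to~\cite{VKKN21} for RC, and to~\cite{VKN23} for mixed levels. A recent exact algorithm for templates with mixed levels~\cite{VFKNV25} does not treat foreign keys. The test of~\cite{EDBT23} treats foreign keys and predicate reads, but is only sufficient, as are the criteria of~\cite{FLOOS05,BG16}. Beillahi et al.~\cite{BBE19} reduce robustness against SI to reachability in a different program model.

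We use several standard techniques. Cutting a periodic pushdown run at its lowest point comes from the model checking of pushdown systems~\cite{BEM97}. Reachability for pushdown systems over an infinite set of names is treated in~\cite{MRT17,CL15}, and we saturate up to renaming in the same spirit. Our lower bounds use the fact that backward steps do not change the outcome of a deterministic machine~\cite{LP82}.

\section{Transaction Template Semantics}

A \emph{schema} has finitely many relations, each with a finite set of attributes, and finitely many function symbols $f\colon R\to R'$. Its \emph{graph} is the directed multigraph with the relations as vertices and the symbols as edges. Paths are sequences of edges. An edge \emph{leaves a cycle} if it starts on a simple cycle and does not belong to that cycle.

Each relation $R$ has its own infinite supply of \emph{tuples of type $R$}. A \emph{database} chooses a finite set of tuples for each relation and a total function for each symbol. For a path $p$, we write $p(t)$ for the result of applying its functions to $t$ in order.

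A \emph{template} is a sequence of operations on typed variables, together with constraints $X=f(Y)$ and $X\neq Y$. An operation names one variable, a read set and a write set of attributes. We write $\Rd Xa$ and $\Wr Xa$ for operations that only read, or only write, the attribute $a$. As in~\cite{VKKN23}, a variable may occur in the constraints alone, so we can use nested terms as abbreviations. Each template carries a level, RC or SI. A \emph{workload} is a finite set of templates.

An assignment of tuples to variables that satisfies the constraints in a database yields an \emph{instance} of the template. This is a transaction $T$ that performs the operations and then a commit $C_T$. A template may be instantiated any number of times, also with the same assignment.

Let $b$ and $a$ be operations of different transactions on the same tuple. The pair $(b,a)$ is a \emph{ww-conflict} if their write sets meet. It is a \emph{wr-conflict} if the write set of $b$ meets the read set of $a$, and an \emph{rw-conflict} if the read set of $b$ meets the write set of $a$.

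A \emph{schedule} is an interleaving $<$ of finitely many instances in one database. For an operation $o$ of $T$, let $\tm(o)$ be $o$ itself if $T$ runs under RC, and the first operation of $T$ if it runs under SI. Versions are installed in commit order, and $o$ reads the last version committed before $\tm(o)$. The schedule is \emph{allowed} if every ww-conflict between $o\in T$ and $o'\in T'$ satisfies $C_T<\tm(o')$ or $C_{T'}<\tm(o)$. This excludes dirty writes under RC and concurrent writes under SI. A conflict $(b,a)$ with $b\in T$ and $a\in T'$ creates a \emph{dependency} $T\to T'$ in the following cases:
\[
\text{ww and } C_T<C_{T'},\qquad
\text{wr and } C_T<\tm(a),\qquad
\text{rw and } \tm(b)<C_{T'}.
\]

\begin{definition}[Robustness]
A workload is \emph{robust} if every allowed schedule, in every database, is conflict serialisable, that is, has acyclic dependencies. The \emph{robustness problem for a graph $G$} asks this for a given schema with graph $G$ and a given workload.
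\end{definition}

For an operation $b$ of $T$, let $\pre(b)$ consist of the operations $o$ of $T$ with $\tm(o)\le\tm(b)$. These are the operations up to $b$ under RC, and all operations under SI. The same notation applies to templates.

\begin{definition}[Witness]
A \emph{witness} consists of instances $T_1,\dots,T_m$ in one database, with $m\ge2$, and operations $a_i,b_i\in T_i$. Each $(b_i,a_{i+1})$ must be a conflict, where $a_{m+1}=a_1$, and:
\begin{description}
\item[(W1)] $(b_1,a_2)$ is an rw-conflict;
\item[(W2)] no operation of $\pre(b_1)$ has a ww-conflict with one of $T_2,\dots,T_m$;
\item[(W3)] $a_1\notin\pre(b_1)$, or $(b_m,a_1)$ is an rw-conflict.
\end{description}
\end{definition}

\begin{theorem}[\cite{F05,VKKN21,VKN23}]\label{thm:witness}
A workload is robust if and only if it has no witness.
\end{theorem}

Appendix~\ref{app:witness} gives the short proof in our notation.

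\section{Undecidability of Robustness}\label{sec:undec}

All our lower bounds make the chain $T_2,\dots,T_m$ simulate a deterministic machine $M$. Each configuration of $M$ has a control state in a finite set $Q$ and at most one successor. The initial configuration $c_0$ has state $q_0$. Configurations in the state $q_f$ have no successor, and $M$ \emph{accepts} if it reaches one of them.

A tuple will store the data of a configuration, and the attribute on which two transactions conflict will store the control state. Conflicts have no direction, so the chain can also run the machine backwards. The following definition accounts for this.

\begin{definition}[Implementation]
An \emph{implementation} of $M$ consists of a relation $C$ of \emph{records}, a relation $A$ of \emph{anchors}, a constraint set $\alpha(Z,X)$, and finitely many \emph{steps} $(q,\varphi(X,X'),q')$, where $\varphi$ is a constraint set. Here $Z$ has type $A$, the variables $X,X'$ have type $C$, and further variables are read existentially. There must be a notion ``$(z,t)$ encodes $c$'' in each database such that:
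\begin{description}
\item[(I1)] If $\alpha(z,t)$, then $(z,t)$ encodes $c_0$.
\item[(I2)] If $\alpha(z',t)$ and $(z,t)$ encodes a configuration, then $z'=z$.
\item[(I3)] Let $(q,\varphi,q')$ be a step with $\varphi(t,t')$. If $(z,t)$ encodes $c$ in state $q$, then $(z,t')$ encodes a successor of $c$ in state $q'$. If $(z,t')$ encodes $c'$ in state $q'$, then $(z,t)$ encodes a predecessor of $c'$ in state $q$.
\item[(I4)] If $M$ accepts, then some database has tuples $z,t_0,\dots,t_k$ with $\alpha(z,t_0)$ and $\varphi_j(t_{j-1},t_j)$ for steps $(q_{j-1},\varphi_j,q_j)$, where $1\le j\le k$ and $q_k=q_f$.
\end{description}
\end{definition}

Give $C$ one attribute for each state, and give $A$ two further attributes $\mathsf{begin}$ and $\mathsf{end}$. The workload of the implementation is:
\[
\begin{array}{l@{\quad}l@{\quad}l}
\text{Pivot:}&\Wr Z{\mathsf{end}}\ \Rd Z{\mathsf{begin}}&\\
\text{Start:}&\Wr Z{\mathsf{begin}}\ \Wr X{q_0}&\text{with }\alpha(Z,X)\\
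\text{Step:}&\Wr Xq\ \Wr{X'}{q'}&\text{with }\varphi(X,X'),\text{ for each step }(q,\varphi,q')\\
\text{Stop:}&\Wr X{q_f}\ \Rd Z{\mathsf{end}}&
\end{array}
\]

\begin{lemma}\label{lem:machine}
For any choice of levels, this workload is robust if and only if $M$ does not accept.
\end{lemma}
\begin{proof}
If $M$ accepts, (I4) gives instances of Pivot, Start, the Steps and Stop, with $Z$ always mapped to $z$. Let $a_i$ be the first and $b_i$ the second operation of each. Only Pivot writes $\mathsf{end}$, so this is a witness.

Suppose that $M$ does not accept and that there is a witness. By (W1), $b_1$ is a read, so $T_1$ is a Pivot or a Stop and $\pre(b_1)$ contains both its operations. By (W3), $a_1$ writes an attribute that $b_m$ reads. No template reads $q_f$. Hence $T_1$ is a Pivot on some tuple $z$, and $b_m$ reads $\mathsf{end}$ on $z$. By (W2), no other $T_i$ is a Pivot on $z$.

Call a pair of a tuple and an attribute a \emph{field}. Let $F$ contain $(z,\mathsf{begin})$, and all $(t,q)$ such that $(z,t)$ encodes a configuration in state $q$ from which $q_f$ is unreachable. We claim that if $T_i$, with $i\ge2$, touches a field of $F$, then both its fields are in $F$.

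A Pivot on another tuple does not touch $F$, and neither does a Stop. For Start, the claim follows from (I1) and (I2). For a Step it follows from (I3), since a configuration reaches $q_f$ exactly when its successor does.

Conflicting operations touch the same field, and $a_2$ touches $(z,\mathsf{begin})$. By induction, $b_m$ touches a field of $F$. But $(z,\mathsf{end})\notin F$, a contradiction.\qed
\end{proof}

\begin{theorem}\label{thm:undec}
Let $G$ be a graph that is not single-ended. There is a schema with graph $G$ over which robustness is undecidable, both under RC and under SI.
\end{theorem}
\begin{proof}
Two infinite paths with the same start diverge at some relation $C$. Hence there are paths $p_1,p_2$ from $C$, with different first edges, such that $p_i$ ends at a relation $K_i$ that lies on a cycle $v_i$. For a tuple $s$ of type $K_i$, its \emph{depth} (with respect to $v_i$) is the least $j$ such that $v_i^j(s)$ is a fixed point of $v_i$. This fixed point is its \emph{root}. If there is no such $j$, the depth is infinite. In every database,
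\begin{equation}\label{eq:depth}
v_i(s')=s\ \text{ and }\ s'\neq s
\end{equation}
imply that $s'$ is one deeper than $s$, with the same root if the depths are finite.

Fix a deterministic two-counter machine for which it is undecidable, given $k\ge1$, whether it halts from the counter values $(0,k)$~\cite{Minsky67}. Let $A=K_1$. We say that $(z,t)$ encodes the counter values $(n_1,n_2)$ if $p_i(t)$ has depth $n_i$ and $z$ is the root of $p_1(t)$. The constraint set $\alpha$ is
\[
Z=p_1(X)=v_1(Z),\qquad v_2^{k+1}(p_2(X))=v_2^{k}(p_2(X))\neq v_2^{k-1}(p_2(X)).
\]
An increment of counter $i$ requires~\eqref{eq:depth} for $s=p_i(X)$ and $s'=p_i(X')$. A decrement requires the same with $X$ and $X'$ exchanged. A zero test requires $v_i(p_i(X))=p_i(X)$. Each step also requires $p_j(X')=p_j(X)$ for every counter $j$ that it leaves unchanged. This gives (I1)--(I3).

For (I4), let $H$ bound the counters in the accepting run. Take distinct tuples $s_i^0,\dots,s_i^H$ of type $K_i$ for $i=1,2$, and one further record for each configuration of the run. Connect $s_i^j$ to $s_i^{\max(j-1,0)}$ along $v_i$. Connect a record with values $(n_1,n_2)$ to $s_i^{n_i}$ along $p_i$. Use new intermediate tuples for every connection. No function value is defined twice, because $p_1$ and $p_2$ start with different edges. Finally, add a tuple to each empty relation and define the remaining values arbitrarily.

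The schema does not depend on $k$, and Lemma~\ref{lem:machine} completes the proof.\qed
\end{proof}

\section{Normal Form for Violating Schedules}\label{sec:nf}

From now on the graph is single-ended. A \emph{pivot} is a choice of the template of $T_1$ and of its operations $a_1$ and $b_1$. For each pivot we construct a pushdown system $\mathcal S$, which has distinguished \emph{middle} states and \emph{marked} transitions. A \emph{return} of $\mathcal S$ is a run that leads from a middle state back to the same state, takes exactly one marked transition, and begins or ends with the empty stack.

\begin{theorem}[Normal Form]\label{thm:nf}
A workload over a single-ended graph has a witness with a given pivot if and only if the system $\mathcal S$ of this pivot has a return.
\end{theorem}

\subsection{Example}

Let $\up$ map each employee to their manager. Consider the single template $\Rd X{\mathsf{salary}}\ \Wr Y{\mathsf{salary}}$ with $Y=\up(X)$, running under SI. Take three employees with $\up(t_{i+1})=t_i$, indices modulo $3$. The instances $T_i$ that read $t_{i+1}$ and write $t_i$ form a witness.

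Describe an employee by their chain of managers, so that $t_1$ becomes the infinite word $(t_1t_3t_2)^\omega$. The step from $t_i$ to $t_{i+1}$ rewrites $t_i\,\xi$ into $t_{i+1}t_i\,\xi$, whatever the rest $\xi$ of the word is. The three steps push three letters, and yet they restore the word with which they began. Conversely, a run that adds a word $s$ to the stack without looking below it becomes a closed run when it is started on $s^\omega$.

\subsection{Definitions and Properties}

We first simplify the templates. As long as a template contains $Z=f(V)$ and $Z'=f(V)$ for different variables $Z,Z'$, we identify these variables. We discard templates that then contain a constraint $Z\neq Z$. Let $d\ge1$ bound the number of variables in a template.

Let $a,b$ be operations of one template, on the variables $X_a,X_b$. The \emph{visible} variables form the least set that contains $X_a$ and $X_b$, and contains $Z$ whenever it contains $V$ and $Z=f(V)$ is a constraint. Let $\Gamma(a,b)$ be the set of constraints between visible variables.

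Fix a pivot. Its visible variables serve as \emph{colours}, which express (W2) locally. A \emph{coloured database} gives each tuple a set of colours.
\begin{itemize}
\item The \emph{pivot guard} is $\Gamma(a_1,b_1)$, together with the test ``the value of $Z$ has colour $Z$'' for each visible $Z$.
\item The \emph{ordinary guard} of $(a,b)$ is $\Gamma(a,b)$, together with tests ``the value of $V$ does not have colour $Z$''. There is such a test whenever $V$ is visible, $Z$ is a colour of the same type, and some operation on $V$ writes an attribute that an operation of $\pre(b_1)$ writes on $Z$.
\end{itemize}
A pair $(t,t')$ \emph{satisfies} a guard if some assignment of the visible variables with $X_a\mapsto t$ and $X_b\mapsto t'$ does. This assignment is determined by $t$ and $t'$.

Two template operations \emph{may} form a conflict if they do so when placed on the same tuple. The \emph{guard graph} has all template operations as vertices, and one further vertex $\star$. Its edges are as follows, where $b$ ranges over the template of $a$:
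\begin{itemize}
\item a \emph{pivot edge} $\star\to a$ with the pivot guard, if $(b_1,a)$ may be an rw-conflict;
\item an edge $a\to a'$ with the ordinary guard of $(a,b)$, if $(b,a')$ may be a conflict;
\item an edge $a\to\star$ with the ordinary guard of $(a,b)$, if $(b,a_1)$ may be a conflict, which must be of kind rw if $a_1\in\pre(b_1)$.
\end{itemize}

\begin{definition}[Tour]
A \emph{tour} is a closed path $e_1,\dots,e_m$ of the guard graph with exactly one pivot edge, together with tuples $t_1,\dots,t_m,t_{m+1}=t_1$ of a coloured database, such that $(t_i,t_{i+1})$ satisfies the guard of $e_i$. It is \emph{tight} if each colour $Z$ is carried only by the tuple assigned to $Z$ at the pivot edge.
\end{definition}

\begin{lemma}\label{lem:tour}
A witness with the given pivot yields a tight tour. Every tour yields a witness with that pivot.
\end{lemma}
\begin{proof}
Given a witness, let $t_i$ be the tuple of $a_i$, and put colour $Z$ on the value of $Z$ in $T_1$ only. The negative tests hold by (W2).

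Given a tour, let $e_1$ be its pivot edge. For each $i$, extend the assignment of $e_i$ by a new tuple for each invisible variable. If $V$ is invisible and $Z=f(V)$ is a constraint, let $f$ map the value of $V$ to that of $Z$. This is unambiguous after our simplification. Define the other function values on new tuples arbitrarily, adding a tuple to each empty relation. All constraints now hold, so we obtain instances $T_1,\dots,T_m$.

The guard graph ensures $m\ge2$, the conflicts, (W1) and (W3). A conflict that violates (W2) cannot lie on a new tuple, so it involves visible variables $Z$ of $T_1$ and $V$ of $T_i$. Their common value would both have and lack the colour $Z$.\qed
\end{proof}

We now replace the unknown database by a fixed structure of words. A relation is \emph{deep} if an infinite path starts at it, and \emph{flat} otherwise. Each deep relation has exactly one edge to a deep relation, which we call $\up$. All other edges lead to flat relations.

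A tuple $t$ is \emph{small} if its type is flat or $\up^p(t)=t$ for some $1\le p\le d$. Otherwise it is \emph{large}. Functions map small tuples to small tuples. Let $\langle t\rangle$ be the coloured database of all tuples reachable from $t$.

\begin{definition}[Letters and Words]
A \emph{closed letter} is a pair $(\langle t\rangle,t)$, where $t$ is a small tuple of some coloured database. An \emph{open letter} consists of a tuple $t$ of deep type, a set of colours, and a closed letter $c_f$ of the target type of $f$ for each edge $f\neq\up$ that starts at the type of $t$. In both cases $t$ is the \emph{name} of the letter and determines its type.

The set $U$ consists of the infinite words of open letters, and of the finite words in which exactly the last letter is closed. In both cases, the types of consecutive letters must follow $\up$.
\end{definition}

A word has the name, type and colours of its first letter. The functions act on $U$ as follows, where $c$ is open:
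\[
f(\langle t\rangle,t)=(\langle f(t)\rangle,f(t)),\qquad \up(c\,w)=w,\qquad f(c\,w)=c_f\quad(f\neq\up).
\]
We evaluate guards in $U$ as in a database, except that a disequality requires \emph{different names}. Hence every test other than an equation inspects first letters only.

For a tuple $t$ of a coloured database, let $\word(t)=(\langle t\rangle,t)$ if $t$ is small. Otherwise let $\word(t)=c\,\word(\up(t))$, where $c$ is the open letter with name $t$, the colours of $t$, and $c_f=\word(f(t))$.

\begin{lemma}\label{lem:unfold}
There is a tour in some coloured database if and only if there is a tour in $U$.
\end{lemma}
\begin{proof}
The map $\word$ commutes with all functions and preserves colours, and $\word(t)$ has the name $t$. It therefore maps tours to tours.

Conversely, a tour in $U$ assigns only finitely many words to variables. Take these words as tuples, add one tuple for each relation, and send to it every function value that is not among the words. Words with different names are different, so all guards remain satisfied.\qed
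\end{proof}

For each deep type we fix two \emph{tail symbols}. A \emph{pattern} is a finite word of $U$, or a word of $U$ in which a nonempty proper suffix has been replaced by a tail symbol of the type of that suffix. The functions act on patterns as on words. A pair of patterns satisfies a guard if it does so with a pattern as the value of every visible variable. Substituting words of the right type for the tail symbols then gives a pair that satisfies the guard in $U$.

\begin{definition}[Rule]
A \emph{rule} is a triple $(e,x,x')$ of an edge and two patterns, each with at most $d+1$ letters, such that $(x,x')$ satisfies the guard of $e$. It is \emph{linked} if $x$ and $x'$ end in the same tail symbol, and \emph{free} otherwise.
\end{definition}

\begin{lemma}\label{lem:rule}
If $(t,t')$ satisfies the guard of $e$ in a coloured database, then $(\word(t),\word(t'))$ arises by substitution from the patterns of a rule $(e,x,x')$.
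\end{lemma}

The proof is in Appendix~\ref{app:nf}. It uses the fact that a single guard can only force cycles of length at most $d$, and these lie inside closed letters.

\subsection{Construction}

The stack alphabet of $\mathcal S$ is the set of letters, with the top of the stack on the left. The states are the vertices of the guard graph, together with private states for each rule $\rho=(e,x,x')$. Let $u,u'$ be the patterns $x,x'$ without their tail symbols. Both words are nonempty.
\begin{enumerate}
\item From the source of $e$, the system pops $u$ letter by letter and reaches the middle state, which we also call $\rho$.
\item If $\rho$ is free, the middle state has loops that push or pop any letter.
\item From the middle state, the system pushes $u'$, last letter first, and reaches the target of $e$.
\end{enumerate}
The first pop is marked if $e$ is a pivot edge.

Appendix~\ref{app:nf} proves Theorem~\ref{thm:nf} for this system. In one direction, a tour is cut at a free rule, or at the lowest point of the stack if all rules are linked. In the other direction, a return is run on a periodic stack, as in the example.

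\section{A 2EXPTIME-Algorithm for Robustness}

\subsection{Overview}

Let $n$ be the size of the input. Let $\pi$ be the largest number of paths that start at one relation and contain no $\up$-edge. Such a path is determined by its set of edges, so $\pi\le2^n$.

\begin{theorem}[Upper Bounds]\label{thm:upper}
For any choice of levels, robustness is decidable
\begin{enumerate}
\item in time $n^{O(1)}\cdot2^{\mathrm{poly}(d,\pi)}$ over single-ended graphs;
\item in space $\mathrm{poly}(n,\pi)$ over acyclic graphs;
\item in polynomial time over each fixed single-ended graph in which no edge leaves a cycle.
\end{enumerate}
\end{theorem}

There are at most $n^2$ pivots, and we search for a return for each of them.

\subsection{Algorithm Description}

We derive \emph{facts} about states $p,p'$ and a number $k\in\{0,1\}$. The fact $\Bal(p,p',k)$ says that some run from $p$ to $p'$ takes $k$ marked transitions and both begins and ends with the empty stack. For $\Rise(p,p',k)$ only the first stack must be empty, and for $\Fall(p,p',k)$ only the last. The true facts are generated by the following \emph{inferences}, in which the numbers of marked transitions are added and must not exceed one.
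\begin{itemize}
\item $\Bal(p,p,0)$ holds.
\item A push of $c$, a $\Bal$-fact and a pop of $c$, in sequence, give a $\Bal$-fact.
\item A $\Bal$-fact or a push gives a $\Rise$-fact. A $\Bal$-fact or a pop gives a $\Fall$-fact.
\item Two consecutive facts of the same kind give a fact of that kind.
\end{itemize}
Indeed, a run from the empty stack splits at the pushes that are never undone, and dually for a run to the empty stack. A return exists exactly when $\Rise(\rho,\rho,1)$ or $\Fall(\rho,\rho,1)$ holds for a middle state $\rho$.

There are infinitely many facts, because there are infinitely many tuples. However, a type-preserving permutation of the tuples maps letters to letters, rules to rules, and inferences to inferences. We may therefore work with \emph{orbits} under these permutations. Numbering the tuples in the order of a fixed traversal gives a canonical representative of an orbit in polynomial time.

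The algorithm takes a finite set $I$ of orbits of inferences. Whenever the orbits of all premises of an inference in $I$ have been derived, it derives the orbit of the conclusion. Since renaming preserves truth, it derives only true facts. It finds every fact that has a derivation with inferences from $I$.

\subsection{Complexity Analysis}

\paragraph{Single-ended graphs.}
A letter mentions at most $d\pi$ tuples. Each has at most $\pi$ function values and $d$ colours. A state is given by a vertex, or by a rule and a position. An inference mentions at most four states and one further letter. Its orbit is thus described by $O(\log n)+\mathrm{poly}(d,\pi)$ bits. Whether a description is a valid inference can be checked by evaluating the guards. Taking all orbits for $I$ proves Theorem~\ref{thm:upper}(1).

\paragraph{Acyclic graphs.}
Here every word of $U$ is one closed letter with at most $\pi$ tuples. By Lemmas~\ref{lem:tour} and~\ref{lem:unfold}, it suffices to guess a tour in $U$. We store its first letter and its current letter, and guess the next one. A permutation that fixes the first letter preserves the existence of a continuation. Renaming after each step therefore lets us work with $3\pi$ tuples of each type. Savitch's theorem gives Theorem~\ref{thm:upper}(2).

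\paragraph{Fixed graphs in which no edge leaves a cycle.}
We show that a set $I$ of polynomial size suffices. Suppose that there is a witness, and take a tight tour in a database $D$. The return built in Lemma~\ref{lem:complete} uses only the rules that Lemma~\ref{lem:rule} provides for this tour, and only first letters of words $\word(t)$ with $t\in D$.

Consider an inference in the derivation of this return. It is determined by boundedly many vertices, edges, tail symbols and numbers of size $O(d)$, and by the first $d+1$ letters of the words of at most nine tuples of $D$. Since the tour is tight, the colours are determined by the two tuples at the pivot edge. This makes at most eleven tuples $t_i$.

A term over $t_i$ is of one of two kinds. If its type is not on a cycle, then its path avoids all cycles, and there are boundedly many such terms. Otherwise it has the form $\up^j(r_i)$, where $r_i$ is the first tuple among $t_i,\up(t_i),\dots$ whose type is on a cycle. The letters and colours in question depend only on the terms of the first kind and on those of the second kind with $j\le2d$. It remains to list the possible sets of equalities between these terms, for each choice of the types of the $t_i$.

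For the first kind there are boundedly many possibilities. For the second kind, follow $\up$ for $2d$ steps from each $r_i$ in turn. Call a visited tuple \emph{loose} if no step has yet been taken from it. A step from a tuple that is not loose repeats an earlier step. A step from a loose tuple reaches either a new tuple or a visited one, and in the latter case we call it a \emph{hit}.

A hit lowers the number of loose tuples by one, and the other steps preserve it. Starting at some $r_i$ raises it by at most one. Hence there are at most eleven hits. The equalities are determined by the time and target of each hit, and by the previously visited tuple, if any, to which each $r_i$ is equal. This leaves $d^{O(1)}$ possibilities.

We enumerate these descriptions, build the candidate inferences from them, and put the valid ones into $I$. This proves Theorem~\ref{thm:upper}(3).

\section{Robustness is 2EXPTIME-Complete}

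We now prove matching lower bounds, using Lemma~\ref{lem:machine}.

A \emph{queue machine} is deterministic and has configurations $(q,w,\sigma)$. The queue $w\in\Sigma^N$ has a fixed length $N$. The stack $\sigma\in\Sigma^+$ contains the marker $\bot$ exactly at its bottom. A transition is selected by $q$, the first letter $a$ of $w$ and the top letter $\gamma$ of $\sigma$. It removes $a$, appends a letter $b$ and changes the state. It may also push or pop one letter other than $\bot$. Initially the queue is filled with a blank $\square$ and the stack is $\bot$.

The queue can hold a work tape with a marked head, at the cost of one rotation for each move, and the control can begin by writing the input. By Cook's theorem~\cite{Cook71}, deterministic machines with a stack and work space $S(n)\ge\log n$ accept exactly the languages decidable in time $2^{O(S(n))}$. So, for $r$ in unary, acceptance is \cls{ExpTime}-hard if $N=r$ and \cls{2ExpTime}-hard if $N=2^r$. Without the stack, it is \cls{ExpSpace}-hard if $N=2^r$.

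\subsection{Reduction from Queue Machines}

We describe the reduction for an abstract layout and give two layouts afterwards. A layout has the following parts.
\begin{itemize}
\item Paths $\rf_a\colon C\to A$, which give a reference tuple for each $a\in\Sigma$.
\item Paths $\tp\colon C\to K$, $v\colon K\to K$ and $\sym\colon K\to A$ for the stack.
\item $N$ paths from $C$ to $A$, whose values at a record form its \emph{content}.
\item A constraint set $\mathsf{Blank}(X)$, which implies that the content of $X$ is $\rf_\square(X)^N$.
\item Constraint sets $\mathsf{Shift}_{a,b}(X,X')$, which imply that the contents of $X$ and $X'$ are $\rf_a(X)\,y$ and $y\,\rf_b(X)$ for some sequence $y$.
\end{itemize}
We say that $(z,t)$ encodes $(q,w,\sigma)$ if the tuples $\rf_a(t)$ are pairwise different, $z=\rf_\square(t)$, the content of $t$ spells $w$ in reference tuples, and $\sym(v^j(\tp(t)))=\rf_{\sigma_j}(t)$ for $0\le j<|\sigma|$.

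The set $\alpha(Z,X)$ requires that the $\rf_a(X)$ are pairwise different, $Z=\rf_\square(X)$, $\mathsf{Blank}(X)$ and $\sym(\tp(X))=\rf_\bot(X)$. The step of a transition requires $\rf_c(X')=\rf_c(X)$ for all $c\in\Sigma$, $\mathsf{Shift}_{a,b}(X,X')$ and $\sym(\tp(X))=\rf_\gamma(X)$. It also requires
\[
\begin{array}{l@{\qquad}l}
\tp(X')=\tp(X)&\text{if the stack is unchanged,}\\
\tp(X')=v(\tp(X))&\text{for a pop,}\\
v(\tp(X'))=\tp(X),\ \sym(\tp(X'))=\rf_{\gamma'}(X)&\text{for a push of }\gamma'.
\end{array}
\]

Conditions (I1) and (I2) are immediate. The reference tuples are different and are preserved by each step. Hence a step from an encoded configuration must use its actual letters $a$ and $\gamma$, and leads to an encoding of its successor.

For the backward half of (I3), let $(z,t')$ encode $(q',w',\sigma')$. The shift forces $w'=wb$ for some $w$, and the content of $t$ spells $aw$. The stack at $t$ is $\sigma'$ if it is unchanged, and $\gamma\sigma'$ for a pop. For a push, $\sigma'$ begins with $\gamma'\neq\bot$, so $\sigma'=\gamma'\sigma$ for a stack $\sigma$, which is stored at $t$. In each case the stack at $t$ begins with $\gamma$, so $(z,t)$ encodes a predecessor.

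It remains to give the layouts and to check (I4) for them.

\subsection{Two Layouts}

\paragraph{A queue of exponential length.}
Take relations $C$, $K$ and $L_r,\dots,L_0=A$. Let $\rf_a$, $\tp$, $v$ and $\sym$ be single edges. Add edges $\mathsf{queue}\colon C\to L_r$ and $\mathsf{even}_i,\mathsf{odd}_i\colon L_i\to L_{i-1}$. This graph is single-ended, and it is acyclic if we omit $K$ and the stack.

The \emph{leaf word} of a tuple of type $L_0$ is the tuple itself. The leaf word of a tuple $t$ of type $L_i$ is $g_0h_0g_1h_1\cdots$, where $g$ and $h$ are the leaf words of $\mathsf{even}_i(t)$ and $\mathsf{odd}_i(t)$. The content of a record is the leaf word of its queue, so $N=2^r$.

The set $\mathsf{Blank}(X)$ consists of $Y_r=\mathsf{queue}(X)$, $Y_0=\rf_\square(X)$, and $\mathsf{even}_i(Y_i)=\mathsf{odd}_i(Y_i)=Y_{i-1}$ for all $i$. The set $\mathsf{Shift}_{a,b}(X,X')$ consists of
\begin{gather*}
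Y_r=\mathsf{queue}(X),\quad Y'_r=\mathsf{queue}(X'),\quad Y_0=\rf_a(X),\quad Y'_0=\rf_b(X),\\
\mathsf{even}_i(Y'_i)=\mathsf{odd}_i(Y_i),\quad Y_{i-1}=\mathsf{even}_i(Y_i),\quad Y'_{i-1}=\mathsf{odd}_i(Y'_i)\quad(1\le i\le r).
\end{gather*}
Both have size $O(r)$. We check by induction that $Y_i$ and $Y'_i$ have leaf words of the form $Y_0\,y$ and $y\,Y'_0$. This is clear for $i=0$. Let $Y_{i-1}$ and $Y'_{i-1}$ have the leaf words $g_0\cdots g_l$ and $g_1\cdots g_lY'_0$, where $g_0=Y_0$, and let $\mathsf{odd}_i(Y_i)$ have the leaf word $h$. Then $Y_i$ and $Y'_i$ have the leaf words
\[
g_0\,h_0\,g_1\cdots g_l\,h_l\qquad\text{and}\qquad h_0\,g_1\cdots g_l\,h_l\,Y'_0 .
\]

For (I4), let $L_i$ contain all words of length $2^i$ over $\Sigma$, and let $\mathsf{even}_i$ and $\mathsf{odd}_i$ select the even and odd positions. Let $K$ contain all stacks up to the greatest height in the accepting run. The function $\sym$ returns the top letter, and $v$ removes it, with $v(\bot)=\bot$. Records are pairs of a queue and a stack, and $\rf_a$ has the constant value $a$. Tuples with equal leaf words are now equal, so consecutive configurations satisfy the constraints of their step.

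\paragraph{A queue on a fixed graph.}
Let $G$ be single-ended, let $v$ be a simple cycle through $K$, and let the edge $\sym\colon K\to A$ leave it. Then $A$ is flat. Put $C=K$, and call $\sym(v^j(t))$ the \emph{$j$-th cell} of $t$. The first $|\Sigma|$ cells hold the references, the next $N=r$ cells hold the content, and $\tp=v^{|\Sigma|+N}$. The sets $\mathsf{Blank}$ and $\mathsf{Shift}_{a,b}$ list the required equalities between cells.

For (I4), let $A=\Sigma$, and let $K$ contain all words over $\Sigma$ up to a sufficient length. On nonempty words, $\sym$ returns the first letter and $v$ removes it. The other relations on the cycle contain copies of $K$, and all remaining values are arbitrary. The record of $(q,w,\sigma)$ is the list of all letters of $\Sigma$, followed by $w\sigma$.

\subsection{Extension to Few Paths}

For \cls{PSpace}-hardness, take a deterministic Turing machine with $r$ binary cells, initially zero, whose control state includes the head position. Use relations $C,A,B_1,\dots,B_r$, an edge $h\colon C\to A$, and edges $f_j,g_j\colon C\to B_j$. There are at most two paths between any two relations.

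A pair $(z,t)$ with $z=h(t)$ encodes the tape whose cell $j$ is zero exactly when $f_j(t)=g_j(t)$. The set $\alpha$ states that $Z=h(X)$ and that all cells are zero. A step at position $j$ fixes cell $j$ of $X$ and of $X'$, each by an equality or a disequality, and equates all other function values of $X$ and $X'$. This gives (I1)--(I3). For (I4), take all tapes as records and a single anchor. Let $f_j$ be constantly $0$, and let $g_j$ return cell $j$.

All these reductions run in polynomial time, and the classes involved are closed under complement. Together with Theorems~\ref{thm:undec} and~\ref{thm:upper}, they give the classification.

\begin{theorem}[Complexity for a Fixed Graph]
The robustness problem for a graph $G$ is
\begin{enumerate}
\item in \cls{PTime} if $G$ is single-ended and no edge leaves a cycle;
\item \cls{ExpTime}-complete if $G$ is single-ended and some edge leaves a cycle;
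\item undecidable if $G$ is not single-ended.
\end{enumerate}
\end{theorem}

\begin{theorem}[Complexity with the Graph as Input]
Robustness is
\begin{enumerate}
\item \cls{2ExpTime}-complete over single-ended graphs;
\item \cls{ExpSpace}-complete over acyclic graphs;
\item \cls{PSpace}-complete over acyclic graphs with at most $k$ paths between any two relations, for each fixed $k\ge2$.
\end{enumerate}
\end{theorem}

For the upper bounds, note that $\pi$ is constant for a fixed graph, at most $kn$ in the last case, and at most $2^n$ in general. The upper bounds hold for any mixture of RC and SI. The lower bounds hold when all templates run under RC, and when all run under SI.

\section{Conclusion}

The schema graph determines whether robustness of templates with functional constraints can be tested exactly. Two infinite paths from one relation provide two counters, whereas a single infinite path provides only a stack. Self-referencing foreign keys are therefore compatible with exact analysis. Over a fixed acyclic graph, such as that of TPC-C, the analysis takes polynomial time.

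Our lower bounds use disequality constraints, and we have not classified the templates without them. Other natural extensions are Serialisable Snapshot Isolation as a third level, predicate reads, and transactions that update foreign keys.

\begin{thebibliography}{99}
\bibitem{BBE19} Beillahi, S.M., Bouajjani, A., Enea, C.: Checking robustness against snapshot isolation. In: CAV (2019)
\bibitem{BG16} Bernardi, G., Gotsman, A.: Robustness against consistency models with atomic visibility. In: CONCUR (2016)
\bibitem{BEM97} Bouajjani, A., Esparza, J., Maler, O.: Reachability analysis of pushdown automata: application to model-checking. In: CONCUR (1997)
\bibitem{CL15} Clemente, L., Lasota, S.: Reachability analysis of first-order definable pushdown systems. In: CSL (2015)
\bibitem{Cook71} Cook, S.A.: Characterizations of pushdown machines in terms of time-bounded computers. J. ACM 18(1), 4--18 (1971)
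\bibitem{F05} Fekete, A.: Allocating isolation levels to transactions. In: PODS (2005)
\bibitem{FLOOS05} Fekete, A., Liarokapis, D., O'Neil, E., O'Neil, P., Shasha, D.: Making snapshot isolation serializable. ACM Trans. Database Syst. 30(2), 492--528 (2005)
\bibitem{LP82} Lewis, H.R., Papadimitriou, C.H.: Symmetric space-bounded computation. Theor. Comput. Sci. 19, 161--187 (1982)
\bibitem{Minsky67} Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)
\bibitem{MRT17} Murawski, A.S., Ramsay, S.J., Tzevelekos, N.: Reachability in pushdown register automata. J. Comput. Syst. Sci. 87 (2017)
\bibitem{VFKNV25} Vandevoort, B., Fekete, A., Ketsman, B., Neven, F., Vansummeren, S.: Using read promotion and mixed isolation levels for performant yet serializable execution of transaction programs. arXiv:2501.18377 (2025)
\bibitem{VKKN21} Vandevoort, B., Ketsman, B., Koch, C., Neven, F.: Robustness against Read Committed for transaction templates. Proc. VLDB Endow. 14(11) (2021)
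\bibitem{EDBT23} Vandevoort, B., Ketsman, B., Koch, C., Neven, F.: Detecting robustness against MVRC for transaction programs with predicate reads. In: EDBT (2023). arXiv:2302.08789
\bibitem{VKKN23} Vandevoort, B., Ketsman, B., Koch, C., Neven, F.: Robustness against Read Committed for transaction templates with functional constraints. Log. Methods Comput. Sci. 19(4), 39:1--39:50 (2023). Conference version in ICDT 2022
\bibitem{VKN23} Vandevoort, B., Ketsman, B., Neven, F.: Allocating isolation levels to transactions in a multiversion setting. In: PODS (2023)
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:witness}}\label{app:witness}

We follow the argument of~\cite{F05,VKKN21} and write $C_i$ for the commit of $T_i$.

Given a witness, run $\pre(b_1)$, then $T_2,\dots,T_m$ serially, and then the rest of $T_1$. An operation $o$ of $T_1$ outside $\pre(b_1)$ has $\tm(o)>C_m$. Together with (W2), this shows that the schedule is allowed. Condition (W1) gives $T_1\to T_2$, the serial order gives $T_i\to T_{i+1}$ for $2\le i<m$, and (W3) gives $T_m\to T_1$.

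Conversely, take a shortest cycle $T_1\to\dots\to T_m\to T_1$ in an allowed schedule, created by conflicts $(b_i,a_{i+1})$. Number it so that $T_2$ commits first. Dependencies of kind ww or wr agree with the commit order. So the first dependency has kind rw, which is (W1), and $\tm(b_1)<C_2$.

Suppose that $o\in\pre(b_1)$ has a ww-conflict with $o'\in T_i$, where $i\ge2$. Since $\tm(o)<C_2\le C_i$ and the schedule is allowed, we have $C_1<\tm(o')<C_i$. Hence $i\neq2$ and $T_1\to T_i$, which shortens the cycle. This proves (W2).

If the last dependency has kind wr, then $C_m<\tm(a_1)$. If it has kind ww, then $\tm(b_m)<C_m<C_1$, and again $C_m<\tm(a_1)$ because the schedule is allowed. In both cases $\tm(b_1)<C_2\le C_m<\tm(a_1)$, so $a_1\notin\pre(b_1)$. This proves (W3).\qed

\section{Proof of Theorem~\ref{thm:nf}}\label{app:nf}

\paragraph{Overview.}
By Lemmas~\ref{lem:tour} and~\ref{lem:unfold}, it suffices to turn a tour in a database into a return (Lemma~\ref{lem:complete}), and a return into a tour in $U$ (Lemma~\ref{lem:sound}). We first supply the proof of Lemma~\ref{lem:rule}. In the intermediate arguments we also run $\mathcal S$ on infinite stacks.

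\begin{proof}[of Lemma~\ref{lem:rule}]
Let $\mu$ be the assignment that satisfies the guard. Write $w(V)$ for $\word(\mu(V))$, and call a variable large or small according to its value. Join two large variables $Z$ and $V$ by an edge for each equation $Z=\up(V)$ of the guard. For such an edge, $w(V)$ is $w(Z)$ with one letter in front.

Small tuples have small images, and so do all tuples under a function other than $\up$. Since all variables are visible, every large variable is therefore connected to $X_a$ or $X_b$. So there are at most two connected components. Let $K$ be one of them. Its words are either all finite or all infinite.

We claim that there is a map $\ell\colon K\to\mathbb Z$ with $\ell(V)=\ell(Z)+1$ for every edge $Z=\up(V)$. If the words are finite, their lengths give such a map. If no such map exists, then some simple cycle of $K$ traverses $p$ more edges in one direction than in the other, where $p\ge1$. The cycle has at most $d$ edges. Following it from one of its variables $V$ gives $\up^{d}(\mu(V))=\up^{d+p}(\mu(V))$ with $p\le d$. Then $\up^d(\mu(V))$ is small and the words are finite. This proves the claim.

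Shift $\ell$ so that its minimum is $1$. Then $\ell\le d$, and deleting the first $\ell(V)$ letters of $w(V)$ leaves the same word $w_K\in U$ for all $V\in K$. We define a pattern $\theta(V)$ for every variable.
\begin{itemize}
\item If $V$ is small, or $V\in K$ and $w_K$ is a single closed letter, let $\theta(V)=w(V)$.
\item Otherwise let $\theta(V)$ consist of the first $\ell(V)$ letters of $w(V)$, followed by a tail symbol $\xi_K$ that is private to the component $K$ of $V$.
\end{itemize}
Each pattern has at most $d+1$ letters, and substituting $w_K$ for $\xi_K$ turns $\theta(V)$ into $w(V)$.

It remains to check that $\theta$ satisfies the guard. First letters are unchanged. This settles the disequalities, the colour tests, and the equations $Z=f(V)$ with $V$ small or $f\neq\up$. Now let $Z=\up(V)$ with $V\in K$. If $Z$ is large, the equation holds by the choice of $\ell$. If $Z$ is small, then $w(V)$ has two letters. So $w_K$ is a closed letter, and $\theta$ agrees with $w$ on both variables.\qed
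\end{proof}

\begin{lemma}\label{lem:complete}
A tour in a coloured database $D$ yields a return. It uses only the rules that Lemma~\ref{lem:rule} gives for the steps of the tour, and only first letters of words $\word(t)$ with $t\in D$.
\end{lemma}
\begin{proof}
Let $\rho_i$ be the rule for $(t_i,t_{i+1})$, with indices modulo $m$. Let it pop $u_i$ and push $u'_i$. Then
\[
\word(t_i)=u_iw_i\qquad\text{and}\qquad\word(t_{i+1})=u'_iw'_i
\]
for some possibly empty words $w_i,w'_i$, and $w_i=w'_i$ if $\rho_i$ is linked. Pushing $u'_i$ and popping $u_{i+1}$ leads from $(\rho_i,w'_i)$ to $(\rho_{i+1},w_{i+1})$. These runs can be concatenated at linked rules.

\emph{Case 1: some rule is free.} Let $\rho_i$ and $\rho_j$ be cyclically consecutive free rules, possibly at the same position. The run from $(\rho_i,w'_i)$ to $(\rho_j,w_j)$ is finite, so it inspects only a finite prefix of $w'_i$. Start with the empty stack and push this prefix with the loops at $\rho_i$. Then follow the run, and empty the stack with the loops at $\rho_j$. This leads from $(\rho_i,\varepsilon)$ to $(\rho_j,\varepsilon)$. Concatenating these runs once around the tour gives a return.

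\emph{Case 2: all rules are linked.} We have a closed run from $(\rho_1,w_1)$ to itself. Repeat it forever in both directions, with time $0$ at $\rho_1$. Define a height that is $0$ at time $0$, rises by one with each push and falls by one with each pop. Its local minima are at middle states. Let $\delta$ be its change over one period.

If $\delta\ge0$, the height attains a minimum over the times $\ge0$, at a middle state $\rho$. During the following period, no letter of the stack present at that moment is popped. Removing this stack gives a run from $(\rho,\varepsilon)$ to $(\rho,s)$ for a finite word $s$.

If $\delta<0$, the height attains a minimum over the times $\le0$, at a middle state $\rho$. The preceding period never touches the stack present at that moment. Removing it gives a run from $(\rho,s)$ to $(\rho,\varepsilon)$.

A period contains exactly one marked transition, so both runs are returns.\qed
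\end{proof}

\begin{lemma}\label{lem:sound}
A return yields a tour in $U$.
\end{lemma}
\begin{proof}
Let the return lead from $(\rho,\varepsilon)$ to $(\rho,s)$, or from $(\rho,s)$ to $(\rho,\varepsilon)$. Put $s^\omega$ below the stack, where $\varepsilon^\omega=\varepsilon$. Since $s\,s^\omega=s^\omega$, the run is now closed.

Let $s_1,\dots,s_m,s_{m+1}=s_1$ be its stacks at the vertices of the guard graph, in cyclic order. Between $s_i$ and $s_{i+1}$ it executes a rule $(e_i,x,x')$. Hence $s_i=uw$ and $s_{i+1}=u'w'$, where $u,u'$ are the letters of $x,x'$, and $w=w'$ if the rule is linked. The edges $e_i$ form a closed path with exactly one pivot edge.

The stacks need not belong to $U$, so we repair them. For each relation $R$, fix a word $o_R\in U$ of type $R$. For a finite or infinite sequence $w$ of letters, define $[w]_R\in U$ from left to right:
\[
[w]_R=\begin{cases}
c&\text{if $w$ begins with a closed letter $c$ of type $R$,}\\
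c\,[y]_{R'}&\text{if $w=c\,y$ with $c$ open of type $R$, and $\up\colon R\to R'$,}\\
o_R&\text{otherwise.}
\end{cases}
\]
Let $[s_i]$ be $[s_i]_R$ for the type $R$ of the first letter of $s_i$.

In the rule $(e_i,x,x')$, replace the tail symbol of $x$, if there is one, by $[w]_R$, where $R$ is the type of that symbol. Treat $x'$ and $w'$ in the same way. If both patterns have the same tail symbol, then $w=w'$, so this is a well-defined substitution. It turns $x$ into $[s_i]$ and $x'$ into $[s_{i+1}]$. Hence $([s_i],[s_{i+1}])$ satisfies the guard of $e_i$ for every $i$, and we have a tour in $U$.\qed
\end{proof}

\end{document}
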